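# Maximal information scrambling and the transfer of pair correlations in spin chains

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how negative the tripartite mutual information (TMI) of three spins in a spin-1/2 chain can become. For every state of the chain, and hence under any dynamics, it is at least $I_*=1-\frac32\log_2 3\approx-1.377$ bits, and we identify all states that attain this value. The result replaces the general bound of $-2$ bits and contains the recently proved Higuchi–Sudbery conjecture as a corollary. We also find the exact range of the TMI in every magnon sector. One magnon cannot make it negative, while two magnons reach $I_*$ under Heisenberg dynamics from a pair of Bell states. From Gaussian initial states, the kicked Harper and XY models stay a finite distance above $I_*$. Thus spin conservation does not limit scrambling, and even maximal scrambling is compatible with perfect transfer of pair entanglement.

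## 1 Introduction

Spin chains serve both as channels for quantum communication [1] and as simple systems in which local information becomes hidden in many-body correlations. The second process, scrambling, is commonly diagnosed by a negative tripartite mutual information [2]. Negative values have been found in integrable and nonintegrable chains [3], with long-range interactions [4], and after quantum quenches [5].

Sur and Subrahmanyam [6] followed the TMI of three neighbouring spins, starting from a Bell pair, in the Heisenberg, kicked Harper and XY models. For one-magnon initial states, spin-conserving dynamics gave a non-negative TMI and propagating pair correlations. Non-conserving dynamics gave a negative TMI, down to $-1$, and no propagation. They attributed scrambling to non-conservation or to the mixing of magnon sectors, and associated a negative TMI with the failure of pair correlations to propagate. To test such a classification, one needs to know which values of the TMI each kind of dynamics allows.

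For three parties of dimension $d$ the general bound is $-2\log_2d$ [2,7]. Four-party perfect tensors attain it, and they exist for every $d\ge3$ [8] but not for qubits [9]. For pure states of four qubits, a numerical search by Rangamani and Rota [10] pointed to the Higuchi–Sudbery state [9] as the minimizer, and Rota [7] checked numerically that it is a local minimum.

Higuchi and Sudbery had conjectured that this state maximizes the mean pair entropy of four qubits. After partial results by Gour and Wallach [11], Lewis [12] recently proved the conjecture, with Rényi, mixed-state and stability refinements. He also reports an independent proof of the entropy bound. That theorem does not settle the present problem, for two reasons. The TMI subtracts the single-spin entropies, so it can favour states with less entropy. Also, the environment of three spins in a chain is not a single qubit, and all three pair entropies can then be maximal. To our knowledge, the minimum of the TMI has not been established.

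In this paper we find that minimum for an arbitrary environment. Section 2 derives the bound and the range of the TMI in each magnon sector. Section 3 applies the results to the three spin models, and Section 4 summarizes them. The auxiliary inequalities and the equality case are proved in the appendices.

## 2 Quantum correlations and the limit of scrambling

Let $\rho$ be the reduced state of three spins $A,B,C$, and let $S_R=-\mathrm{Tr}\,\rho_R\log_2\rho_R$. The TMI is
$$
I(A:B:C)=S_A+S_B+S_C-S_{AB}-S_{BC}-S_{CA}+S_{ABC}.\tag{1}
$$
It obeys $I\le\min(S_A,S_B,S_C)\le1$ [7]. We measure pair entanglement by the concurrence $\mathcal C$ [13], and write $h_2$ for the binary entropy in bits.

The singlet states of four spins provide the main example. They form a two-dimensional space, which we describe by Pauli matrices $\vec\tau$. On this space the swap operators act as
$$
P_{12}=P_{34}=\vec n_1\cdot\vec\tau,\qquad P_{23}=P_{14}=\vec n_2\cdot\vec\tau,\qquad P_{13}=P_{24}=\vec n_3\cdot\vec\tau ,\tag{2}
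$$
where the $\vec n_k$ are unit vectors at $120^\circ$ in the $xy$ plane.

In a pure singlet state with Bloch vector $\vec b$, each spin is maximally mixed. Each pair is in a Werner state with singlet weight $f_k=(1-\vec b\cdot\vec n_k)/2$. Hence
$$
I=4-\sum_{k=1}^3E(f_k),\qquad E(f)=h_2(f)+(1-f)\log_23,\qquad \mathcal C_k=\max(0,2f_k-1).\tag{3}
$$
At the poles $\vec b=\pm\hat z$ every $f_k$ equals $1/2$. The poles are the Higuchi–Sudbery state
$$
|M\rangle=\tfrac1{\sqrt6}\big[|0011\rangle+|1100\rangle+\omega(|0101\rangle+|1010\rangle)+\omega^2(|0110\rangle+|1001\rangle)\big],\qquad\omega=e^{2\pi i/3},
$$
and its complex conjugate. Our main result is that no state scrambles more.

**Theorem.** *Every density matrix of three qubits satisfies*
$$
I(A:B:C)\ \ge\ I_*=1-\tfrac32\log_23 .\tag{4}
$$
*Equality holds if and only if, up to single-qubit unitaries, $\rho$ is the reduced state of the first three qubits of $|M\rangle$ or of its complex conjugate.*

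For a pure state of four qubits, Eq. (4) gives $S_{AB}+S_{BC}+S_{CA}\le4-I_*=3+\frac32\log_23$. This is the Higuchi–Sudbery bound proved in [12].

To prove Eq. (4), we first remove the one-spin and three-spin terms of $\rho$. We use $s=S\ln2$ for entropies in natural units. Let $\Theta$ be the antiunitary time reversal, which changes the sign of every Pauli matrix. The average $\bar\rho=(\rho+\Theta\rho\Theta^{-1})/2$ has the form
$$
\bar\rho=\frac{1+W}{8},\qquad W=\sum_{a,b}\big(X_{ab}\,\sigma_A^a\sigma_B^b+Y_{ab}\,\sigma_B^a\sigma_C^b+Z_{ab}\,\sigma_C^a\sigma_A^b\big),\tag{5}
$$
with real $3\times3$ correlation matrices $X,Y,Z$.

For three spins $\Theta^2=-1$, so the eigenvalues of $\bar\rho$ come in Kramers pairs. We write them as $\mu_j/2$, $j=1,\dots,4$, where $\mu$ is a probability vector. Mixing two states with equal weights adds at most $\ln2$ to their mean entropy, so
$$
s(\rho)\ge s(\bar\rho)-\ln2=s(\mu).\tag{6}
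$$
The conditional entropy is concave [14] and is unchanged by time reversal. Therefore
$$
s(\rho_{AB})-s(\rho_A)\le s(\bar\rho_{AB})-\ln2=\ln2-D_{AB},\qquad D_{AB}=\ln4-s(\bar\rho_{AB}),\tag{7}
$$
and the same holds for the ordered pairs $BC$ and $CA$. Put $D=D_{AB}+D_{BC}+D_{CA}$ and $D_*=3\ln2-\frac32\ln3\approx0.43152$. Inserting Eqs. (6) and (7) in Eq. (1) gives
$$
(I-I_*)\ln2\ \ge\ G\equiv D-D_*+s(\mu)-\ln2 .\tag{8}
$$
It remains to show that $G\ge0$.

The pair entropies and $s(\mu)$ are linked through the moments $m_k=\frac18\mathrm{Tr}\,W^k=\frac14\sum_j(4\mu_j-1)^k$. Define
$$
x=2\sum_j\mu_j^2-1\in[-\tfrac12,1],\qquad V=\sum_j\mu_j(\mu_j-\tfrac12)^2,\qquad e_3=\sum_{i<j<k}\mu_i\mu_j\mu_k .
$$
Both $V$ and $e_3$ are non-negative, and expanding the powers gives
$$
m_2=1+2x,\qquad m_3=2x+16V=6x+48e_3 .\tag{9}
$$
Let $q=-6(\det X+\det Y+\det Z)$. Appendix A proves the compatibility condition
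$$
q\le\tfrac37m_3+\tfrac23m_2^{3/2}.\tag{10}
$$
Appendix B proves two estimates for the pairs,
$$
D\ge D_*+c\,(m_2-1)-\kappa\,(q-\tfrac23),\tag{11}
$$
$$
D\ge\tfrac38(\ln3)\,m_2,\tag{12}
$$
where $c=\frac32\ln3-\frac98\approx0.52292$ and $\kappa=\frac98(\ln3-1)\approx0.11094$. It also proves two estimates for the spectrum,
$$
s(\mu)\ge\ln2-x+V,\tag{13}
$$
$$
s(\mu)\ge\ln2-\frac x2-\frac{x^2}5+\frac83e_3\qquad(x\ge0).\tag{14}
$$
Combining Eqs. (10) and (11), we have
$$
G\ge s(\mu)-\ln2+2cx-\tfrac37\kappa\,m_3-\tfrac23\kappa\big[(1+2x)^{3/2}-1\big].\tag{15}
$$
We consider three ranges of $x$.

(i) For $x\le0$ the last term of Eq. (15) is non-negative. Using Eq. (13) and $m_3=2x+16V$,
$$
G\ge\big(2c-1-\tfrac67\kappa\big)x+\big(1-\tfrac{48}7\kappa\big)V\ge0.04\,|x|+0.2\,V .
$$

(ii) For $0<x\le\frac1{10}$ we use Eq. (14), $m_3=6x+48e_3$, and $(1+2x)^{3/2}\le1+3x+\frac32x^2$. The coefficient of $e_3$ is $\frac83-\frac{144}7\kappa>0$, so this term can be dropped. Then
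$$
G\ge\big(2c-\tfrac12-\tfrac{32}7\kappa\big)x-\big(\kappa+\tfrac15\big)x^2\ge0.038\,x-0.32\,x^2>0 .
$$

(iii) For $\frac1{10}\le x\le1$, Eqs. (12) and (14) give
$$
G\ge\tfrac38(\ln3)(1+2x)-D_*-\frac x2-\frac{x^2}5 .
$$
The right side is concave in $x$. It exceeds $0.01$ at $x=\frac1{10}$ and $0.1$ at $x=1$, so it is positive throughout.

This proves Eq. (4), and shows that equality requires $x=V=0$. Appendix C completes the equality case.

We can now find the range of the TMI for pure states with $l$ down spins, or magnons, on $N\ge4$ sites. For $l=0$ or $N$ it vanishes.

For $l=1$, let $p_1,p_2,p_3$ be the probabilities of finding the magnon on the three marked spins, and $p_4$ that of finding it elsewhere. The entropy of any set of sites is $h_2$ of its total probability, so
$$
I=\sum_{i=1}^4h_2(p_i)-\sum_{i=2}^4h_2(p_1+p_i).
$$
This is symmetric in the four probabilities. Its derivative along a transfer of probability from $p_2$ to $p_1$ is
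$$
\log_2\frac{r(p_2)}{r(p_1)},\qquad r(y)=1-\frac{p_3p_4}{(y+p_3)(y+p_4)} .
$$
Since $r$ is nondecreasing, $I$ is Schur concave. It is smallest at $(1,0,0,0)$ and largest at the uniform distribution, which gives
$$
0\le I\le5-3\log_23\approx0.245\qquad(l=1\text{ or }N-1).\tag{16}
$$
The case $l=N-1$ follows by flipping all spins. The lower bound in Eq. (16) is the non-negativity stated in [6].

For $2\le l\le N-2$, place the remaining $N-4$ spins in a basis state with $l-2$ magnons. On the first four sites, $|M\rangle$ gives $I=I_*$ and $(|0011\rangle+|1100\rangle)/\sqrt2$ gives $I=1$. By continuity, the range in each such sector is exactly
$$
I_*\le I\le1\qquad(2\le l\le N-2).\tag{17}
$$
A single sector with two magnons therefore allows every value that any state allows.

The value $I_*$ cannot occur everywhere at once on a ring of $N\ge5$ sites. Weak monotonicity of the entropy [14] gives
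$$
S_{j-2,j-1,j}+S_{j,j+1,j+2}\ge S_{j-2,j-1}+S_{j+1,j+2}.
$$
Summing over $j$ yields $\sum_jS_{j,j+1,j+2}\ge\sum_jS_{j,j+1}$. With subadditivity, every state of the ring obeys
$$
\frac1N\sum_jI(j:j+1:j+2)\ge\frac1N\sum_j\big(3S_j-S_{j,j+1}-S_{j,j+2}\big)\ge-\frac1N\sum_jS_j\ge-1 .\tag{18}
$$

## 3 Scrambling through dynamical evolution in various spin models

### 3.1 Heisenberg model

We first show that a spin-conserving Hamiltonian reaches $I_*$ from an initial state with $I=0$. Consider the isotropic model
$$
H=-J\sum_j\vec\sigma_j\cdot\vec\sigma_{j+1}=-2J\sum_jP_{j,j+1}+\text{const},\qquad J>0 .
$$
On an open chain of four sites, prepare the Bell state $(|01\rangle-|10\rangle)/\sqrt2$ on each of the pairs $(2,3)$ and $(1,4)$. This is a two-magnon singlet with $\vec b=-\vec n_2$.

By Eq. (2), $H$ acts as $-2J(2\vec n_1+\vec n_2)\cdot\vec\tau$. The vector $2\vec n_1+\vec n_2$ has length $\sqrt3$ and is perpendicular to $\vec n_2$. Hence $\vec b$ moves on a great circle through the poles at frequency $\Omega=4\sqrt3J$, and Eq. (3) gives
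$$
I(t)=4-E\Big(\frac{1+\cos\Omega t}2\Big)-2E\Big(\frac{2-\cos\Omega t}4\Big).\tag{19}
$$
The TMI starts at zero and equals $I_*$ at $t=\pi/(8\sqrt3J)$. No other dynamics can give a lower value.

We next examine the transfer of pair correlations. Close the four sites into a ring, and put the Bell pairs on $(1,2)$ and $(3,4)$. Now $H$ acts as $4J\,\vec n_3\cdot\vec\tau$, and $\vec b$ precesses about $\vec n_3$ starting from $-\vec n_1$. The singlet weights are
$$
f_1=\frac{5+3\cos8Jt}8,\qquad f_2=\frac{5-3\cos8Jt}8,\qquad f_3=\frac14 .\tag{20}
$$
At $t=\pi/(8J)$ both Bell pairs have moved one site with unit concurrence. The TMI is $2-E(f_1)-E(\frac54-f_1)$, which vanishes at the two ends of this interval. Since $E$ is strictly concave, it is negative at all times in between. Midway it equals $2-2E(5/8)\approx-1.098$.

Perfect transfer and maximal scrambling can be combined on a chain of any length if the exchange couplings are switched in time. Start with Bell pairs on $(1,2)$ and $(3,4)$ and all other spins up, and perform two steps.

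1. Switch on the first three bonds with strengths $J,4J,J$. The precession axis $\vec n_1+2\vec n_2$ is perpendicular to $\vec n_1$, so one period takes the state through both poles and restores the Bell pairs.
2. Apply exchange pulses with $Jt=\pi/4$ to the bonds $(4,5),(3,4),(2,3),(1,2)$ in turn. Each pulse is a swap, and together they shift the Bell pairs by one site.

Repeating these steps along the chain transports both pairs perfectly at a constant speed. The TMI of the moving spins reaches $I_*$ in every cycle, and the state always has two magnons.

A link between scrambling and pair entanglement does hold at a fixed time. By the equality case of the theorem and Eq. (3), all three pair concurrences vanish whenever $I=I_*$. The examples show that they can reappear afterwards.

### 3.2 Periodically kicked Harper model

This model has the form
$$
H(t)=-\tfrac12\sum_j(\sigma_j^x\sigma_{j+1}^x+\sigma_j^y\sigma_{j+1}^y)+\sum_jh_j(t)\,\sigma_j^z ,
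$$
where $h_j(t)$ is a periodic train of kicks with a cosine profile. It conserves the magnon number. Equation (16) therefore holds for every one-magnon initial state, whatever the strength and period of the kicks.

With more magnons there is still a restriction. The Jordan–Wigner transformation makes $H(t)$ quadratic in fermions in each parity sector [15], so Gaussian states remain Gaussian. These include all spin basis states and both Bell-pair initial states of [6].

For a Gaussian state, the reduced state of consecutive sites is again Gaussian [16]. The spectrum of two adjacent spins is thus a product of two binary distributions. The product of its largest and smallest eigenvalues then equals the product of the other two.

The equality case of the theorem requires the pair spectrum $(\frac12,\frac16,\frac16,\frac16)$, which does not have this property. The Gaussian states of three modes form a compact set on which the TMI is continuous. Hence there is a constant $\delta>0$ such that
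$$
I(j:j+1:j+2)\ge I_*+\delta,\qquad1\le j\le N-2 .\tag{21}
$$
This constant is independent of the chain length, the time, the couplings and the Gaussian initial state.

### 3.3 Transverse field XY model

The Hamiltonian
$$
H=\sum_j\big(J_x\sigma_j^x\sigma_{j+1}^x+J_y\sigma_j^y\sigma_{j+1}^y+h\sigma_j^z\big)
$$
does not conserve the magnon number when $J_x\ne J_y$. It is still quadratic in fermions, so Eq. (21) holds for Gaussian initial states with the same $\delta$. From the initial states of [6], this model never scrambles three neighbouring spins as strongly as the Heisenberg chain of Eq. (19).

The Ising limit $J_y=h=0$ does attain the averaged bound. On a ring with $N\ge5$, the fully polarized state evolves at $J_xt=\pi/4$ into the ring cluster state, up to single-spin unitaries. The entropy of a set of sites is then the binary rank of its adjacency matrix to the remaining sites [17]. This gives
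$$
S_j=1,\qquad S_{j,j+1}=S_{j,j+2}=S_{j,j+1,j+2}=2 ,
$$
so every consecutive triple has $I=-1$. The value $-1$, described as perfect scrambling in [6], is thus the exact limit for the ring average. The limit for an individual triple is $I_*$.

## 4 Conclusions

We have found the minimum TMI of three spin-1/2 particles in an arbitrary environment, together with all minimizing states. This completes the determination of the minimum for three parties of equal dimension $d$. It is $-2\log_2d$ for $d\ge3$ and $1-\frac32\log_23$ for $d=2$.

The non-negative TMI found in [6] for spin-conserving dynamics is a property of the one-magnon sector. With two magnons, the Heisenberg interaction produces the strongest scrambling that quantum mechanics allows for three spins, without any mixing of sectors. Table 1 collects the results.

**Table 1.** Lower bounds on the TMI of three spins, in bits.

| States or dynamics | Lower bound | Attained |
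|---|---|---|
| Any state, any dynamics | $I_*$ | yes |
| Pure states with one magnon | $0$ | yes |
| Pure states with $2\le l\le N-2$ magnons | $I_*$ | yes |
| Heisenberg dynamics from two Bell pairs | $I_*$ | yes, Eq. (19) |
| Harper or XY dynamics, Gaussian initial state, consecutive sites | $I_*+\delta$ | best $\delta$ not determined |
| Average over consecutive triples on a ring, $N\ge5$ | $-1$ | yes, Ising dynamics |

Two questions remain open. One is the best value of $\delta$. The other is how closely a long, uniform and static Heisenberg chain approaches $I_*$ from simple initial states, since our exact examples use either four sites or switched couplings.

## Appendix A: Moments of the correlation matrices

The Pauli algebra applied to Eq. (5) gives
$$
m_2=\|X\|^2+\|Y\|^2+\|Z\|^2,\qquad m_3=q+6\,\mathrm{Tr}(XYZ),\tag{A1}
$$
where $\|\cdot\|$ is the Frobenius norm. In $m_3$, the cube of the $AB$ term contributes $-6\det X$, and similarly for the other pairs. Each of the six orderings of three different terms contributes $\mathrm{Tr}(XYZ)$. All other products are traceless.

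Form a $3\times3$ array $a_{ij}\ge0$ whose rows are the singular values of $X$, $Y$ and $Z$, each in decreasing order. Then $\sum a_{ij}^2=m_2$, and the row products are the absolute values of the determinants. The weak majorization of singular values of products [18] gives $|\mathrm{Tr}(XYZ)|\le\sum_ja_{1j}a_{2j}a_{3j}$. Therefore
$$
7q-3m_3=4q-18\,\mathrm{Tr}(XYZ)\le6F,\qquad F=4\sum_ia_{i1}a_{i2}a_{i3}+3\sum_ja_{1j}a_{2j}a_{3j}.
$$
Equation (10) follows once we show that $F\le\frac79m_2^{3/2}$.

By homogeneity we may take $m_2=1$. Put $w_{ij}=a_{ij}^2$, with row sums $R_i$ and column sums $K_j$. Let
$$
\Sigma_r=\sum_iR_i^2,\qquad\Sigma_k=\sum_jK_j^2,\qquad\Sigma_w=\sum_{i,j}w_{ij}^2 .
$$
We have $\partial F/\partial a_{ij}=4r_{ij}+3k_{ij}$, where $r_{ij}$ is the product of the other two entries in row $i$, and $k_{ij}$ the product of the other two in column $j$. Then
$$
\sum r_{ij}^2=\tfrac12(\Sigma_r-\Sigma_w),\qquad\sum k_{ij}^2=\tfrac12(\Sigma_k-\Sigma_w),
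$$
and the arithmetic–geometric mean inequality gives
$$
\sum r_{ij}k_{ij}\le\tfrac14\sum(R_i-w_{ij})(K_j-w_{ij})=\tfrac14(1-\Sigma_r-\Sigma_k+\Sigma_w).
$$
By Cauchy–Schwarz, $\Sigma_w\ge\Sigma_r/3$ and $\Sigma_r,\Sigma_k\ge1/3$. Hence
$$
|\nabla F|^2\le6+2\Sigma_r-\tfrac32\Sigma_k-\tfrac{13}2\Sigma_w\le6-\tfrac16\Sigma_r-\tfrac32\Sigma_k\le\tfrac{49}9 .
$$
Euler's identity now gives $3F=\sum a_{ij}\,\partial F/\partial a_{ij}\le|\nabla F|\le\frac73$, as required.

## Appendix B: Entropy estimates

Write the eigenvalues of $\bar\rho_{AB}$ as $(1+u)/4$, and let $\langle\cdot\rangle$ be the average over the four values of $u$. Then
$$
\langle u\rangle=0,\qquad\langle u^2\rangle=\|X\|^2,\qquad\langle u^3\rangle=-6\det X,\qquad D_{AB}=\langle\phi(u)\rangle,
$$
where $\phi(u)=(1+u)\ln(1+u)$.

We use Hermite interpolation. If a cubic $p$ matches the value and slope of $\phi$ at two distinct nodes $u_1,u_2>-1$, then for every $u\ge-1$ there is an intermediate point $\xi$ with
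$$
\phi(u)-p(u)=\tfrac1{24}\phi^{(4)}(\xi)(u-u_1)^2(u-u_2)^2 .\tag{B1}
$$
Since $\phi^{(4)}>0$, the cubic lies strictly below $\phi$ except at the nodes. Since $\phi'''<0$, its leading coefficient is negative.

**Proof of Eq. (11).** Take the nodes $1$ and $-\frac13$. This is the interpolant used by Lewis [12], written in the variable $u$. Writing $p=c_0+c_1u+cu^2-\kappa u^3$, the matching conditions give
$$
\kappa=\tfrac98(\ln3-1),\qquad\tfrac83(c-\kappa)=\phi'(1)-\phi'(-\tfrac13)=\ln3 .
$$
Summing over the three pairs, $D\ge3c_0+cm_2-\kappa q$. Equality holds exactly when each pair has $u=(1,-\frac13,-\frac13,-\frac13)$. In that case $(D,m_2,q)=(D_*,1,\frac23)$, which fixes $c_0$ and yields Eq. (11).

**Proof of Eq. (12).** Put $t=\|X\|/\sqrt3$, which lies in $[0,1]$. The list $(3t,-t,-t,-t)$ has the same first two moments as $u$. Its third moment is $6t^3\ge-6\det X$. For $0<t<1$, interpolation at $3t$ and $-t$ therefore gives
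$$
D_{AB}\ge d(t)\equiv\tfrac14\phi(3t)+\tfrac34\phi(-t).
$$
At $t=0$ and $t=1$ the state is maximally mixed or pure, and equality holds. This is the known maximum of the entropy at fixed purity [19].

The quadratic $\frac98(\ln3)t^2$ matches the value and slope of $d$ at $t=0$ and $t=\frac23$. As $d^{(4)}>0$, the remainder formula (B1) applied to $d$ gives $d(t)\ge\frac98(\ln3)t^2=\frac38(\ln3)\|X\|^2$. Summing over the pairs proves Eq. (12).

**Proof of Eq. (13).** For $-1<z\le1$,
$$
z-\ln(1+z)=z^2\int_0^1\frac{\theta\,d\theta}{1+\theta z}\ge\frac{z^2}4 .
$$
With $z=2\mu_j-1$ this reads $-\ln\mu_j\ge\ln2-(2\mu_j-1)+(\mu_j-\frac12)^2$. Multiplying by $\mu_j$ and summing over the nonzero $\mu_j$ proves the claim.

**Proof of Eq. (14).** We treat the entropy as a function of the elementary symmetric polynomials $e_k$ of $\mu$, as in [20]. For $x\ge0$, let $\mu'=(\frac{1+\sqrt x}2,\frac{1-\sqrt x}2,0,0)$. It has the same $e_1$ and $e_2$ as $\mu$. Thus the polynomials $Q(y)=\prod_j(y+\mu_j)$ and $Q_0(y)=\prod_j(y+\mu'_j)$ satisfy $Q-Q_0=e_3y+e_4$.

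Direct integration, followed by $\ln(Q/Q_0)\ge1-Q_0/Q$ and $Q\le(y+\frac14)^4$, gives
$$
s(\mu)-s(\mu')=\int_0^\infty\ln\frac{Q}{Q_0}\,dy\ge e_3\int_0^\infty\frac{y\,dy}{(y+1/4)^4}=\frac83e_3 .
$$
Finally,
$$
\ln2-s(\mu')=\sum_{n\ge1}\frac{x^n}{2n(2n-1)}\le\frac x2+\Big(\ln2-\frac12\Big)x^2\le\frac x2+\frac{x^2}5 .
$$

## Appendix C: States of maximal scrambling

Suppose $I=I_*$. Then $x=V=0$, so $\mu=(\frac12,\frac12,0,0)$, $m_2=1$ and $m_3=0$. Equations (6), (7) and (11) must all be equalities.

Equality in Eq. (11) gives $\|X\|^2=\frac13$ and $\det X=-\frac1{27}$. All singular values of $X$ are then $\frac13$, so $X=-O_1/3$ with $O_1\in SO(3)$. Likewise $Y=-O_2/3$ and $Z=-O_3/3$.

Equation (A1) with $m_3=0$ gives $\mathrm{Tr}(O_1O_2O_3)=3$, so $O_1O_2O_3=1$. Rotating spins $B$ and $C$ therefore makes all three $O_k$ the identity. We then have $\bar\rho=\Pi/4$, where $\Pi$ projects on total spin $\frac12$.

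Next we show that each spin is maximally mixed. Since $\ln\bar\rho_{AB}$ is even under time reversal, equality in Eq. (7) says that the relative entropies $S(\rho_{AB}\|\bar\rho_{AB})$ and $S(\rho_A\|\bar\rho_A)$ coincide. Petz's equality condition for the monotonicity of relative entropy [21] then gives
$$
\rho_{AB}=2\,\bar\rho_{AB}^{1/2}\,(\rho_A\otimes1)\,\bar\rho_{AB}^{1/2}.
$$
Here $\bar\rho_{AB}^{1/2}=\alpha+\beta P_{AB}$ with real $\alpha,\beta$ and $\beta\ne0$. Tracing out $B$ and using normalization gives $\rho_A=(1-4\beta^2)\rho_A+2\beta^2\mathbb 1$. Hence $\rho_A=\mathbb 1/2$, and the same argument applies to $B$ and $C$.

Since $\rho\le2\bar\rho$, the state $\rho$ is supported on the range of $\Pi$. This space is a product of two qubits. One carries $\vec L=\vec\sigma_A+\vec\sigma_B+\vec\sigma_C$, and the other carries the operators $\vec\tau$ of Eq. (2).

Under time reversal $\vec L$ is odd. The swaps are even, so $\tau^x$ and $\tau^y$ are even and $\tau^z=-i\tau^x\tau^y$ is odd. The odd operator $\rho-\bar\rho$ is therefore a combination of $L^a$, $L^a\tau^x$, $L^a\tau^y$ and $\tau^z$.

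The projection theorem gives $\Pi\vec\sigma_A\Pi=\frac13\vec L\,(1-2P_{BC})$ on this space, and cyclically. These nine operators span the $L^a$, $L^a\tau^x$ and $L^a\tau^y$. Their expectation values vanish because each spin is maximally mixed. Hence $\rho=\frac14\Pi(1+\epsilon\tau^z)$ for some real $\epsilon$.

Equality in Eq. (6) requires $s(\rho)=\ln2$, so $\epsilon=\pm1$. These are the reduced states of the four-spin singlets with $\vec b=\pm\hat z$. Conversely, Eq. (3) shows that both have $I=I_*$. This completes the proof of the theorem.

## References

[1] S. Bose, Phys. Rev. Lett. 91, 207901 (2003).

[2] P. Hosur, X.-L. Qi, D. A. Roberts and B. Yoshida, JHEP 02 (2016) 004.

[3] E. Iyoda and T. Sagawa, Phys. Rev. A 97, 042330 (2018).

[4] D. Wanisch and S. Fritzsche, Delocalization of quantum information in long-range interacting systems, arXiv:2105.06346.

[5] F. Caceffo and V. Alba, Negative tripartite mutual information after quantum quenches in integrable systems, arXiv:2305.10245.

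[6] S. Sur and V. Subrahmanyam, Information scrambling and redistribution of quantum correlations through dynamical evolution in spin chains, arXiv:1909.06056.

[7] M. Rota, Tripartite information of highly entangled states, JHEP 04 (2016) 075.

[8] S. A. Rather et al., Phys. Rev. Lett. 128, 080507 (2022), and references therein.

[9] A. Higuchi and A. Sudbery, Phys. Lett. A 273, 213 (2000).

[10] M. Rangamani and M. Rota, Entanglement structures in qubit systems, arXiv:1505.03696.

[11] G. Gour and N. R. Wallach, All maximally entangled four qubits states, arXiv:1006.0036.

[12] A. Lewis, The most entangled states of four and seven qubits, arXiv:2611.05757.

[13] W. K. Wootters, Phys. Rev. Lett. 80, 2245 (1998).

[14] E. H. Lieb and M. B. Ruskai, J. Math. Phys. 14, 1938 (1973).

[15] E. Lieb, T. Schultz and D. Mattis, Ann. Phys. 16, 407 (1961).

[16] I. Peschel and V. Eisler, J. Phys. A 42, 504003 (2009).

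[17] M. Hein, J. Eisert and H. J. Briegel, Phys. Rev. A 69, 062311 (2004).

[18] R. A. Horn and C. R. Johnson, Topics in Matrix Analysis (Cambridge University Press, 1991), Sec. 3.3.

[19] P. Harremoës and F. Topsøe, IEEE Trans. Inf. Theory 47, 2944 (2001).

[20] R. Jozsa and G. Mitchison, J. Math. Phys. 56, 062201 (2015).

[21] D. Petz, Commun. Math. Phys. 105, 123 (1986).
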